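\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title{On the Support Recovery of Jointly Sparse Sources With Unknown Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guarantees for recovering a joint support of size $K$ from $m<K$ measurements per vector, taken with a common sensing matrix, have relied on the sources being uncorrelated. We remove this assumption and determine what correlation costs. For an $m\times n$ Gaussian sensing matrix and an arbitrary source matrix, a tuning-free variant of MUSIC finds every source whose ridge leverage score exceeds an explicit level. It recovers order $m^2/\log n$ sources whose correlation matrix has bounded norm, even if order $m$ arbitrarily strong common factors are added. For noiseless Gaussian sources with any given correlation spectrum, we prove a converse showing that an effective rank of the spectrum governs the required number of measurements. We also obtain two thresholds with exact constants. Under worst-case nonsingular correlation, exact recovery has a sharp threshold at $m^3=12K^2(\sqrt{\log n}+\sqrt{\log K})^2$. A Gram--Schmidt detector attains it from $m$ measurement vectors, and further vectors do not help. For a given limiting spectrum, the threshold for almost exact recovery is an explicit integral of the cubed eigenvalue density. In contrast, one dominant mode of correlation defeats multiple sparse Bayesian learning as soon as $K\gg m$.
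\end{abstract}

\begin{IEEEkeywords}
Support recovery, joint sparsity, correlated sources, MUSIC, sparse Bayesian learning, sharp thresholds.
\end{IEEEkeywords}

\section{Introduction}

Signals recorded by an antenna array, or in repeated trials of an experiment, often draw on the same few columns of a dictionary. The \emph{multiple measurement vector} (MMV) model describes this situation by
\begin{equation}\label{model}
Y=AX+W,
\end{equation}
where $A\in\RR^{m\times n}$ is a known sensing matrix, $W$ is noise, and only $K$ rows of $X\in\RR^{n\times L}$ are nonzero. These rows are the sources. The \emph{joint-sparse support recovery} problem asks for their index set $\cS$. Remarkably, $\cS$ can be found even when $K>m$, in which case $X$ itself cannot.

The accepted explanation is that the sources are uncorrelated. Their covariance is then diagonal, and the covariance of the measurements supplies about $m^2/2$ equations for it. Real sources, however, are correlated with one another (intra-vector correlation) and across snapshots (inter-vector correlation). At the end of their analysis of multiple sparse Bayesian learning (M-SBL), Khanna and Murthy \cite{KM} asked how these two kinds of correlation affect support recovery.

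Our goal is to answer this question at the level of the problem itself, for Gaussian sensing matrices. We find how many correlated sources any method can recover, and we give efficient methods that recover that many.

\subsection{Earlier results for general source matrices}

The MUSIC algorithm recovers $K<m$ linearly independent sources from noiseless data. Rank-aware and subspace-augmented methods extend it to rank-deficient sources \cite{DE,LBJ,BD}. For the group Lasso, the dependence on source correlation is quantified in \cite{OWJ}. Information-theoretic limits for a fixed number of arbitrary sources are given in \cite{JR}. All of these results concern $m>K$.

If a fresh sensing matrix is drawn for every snapshot, then $L\asymp(K/m)^2\log n$ snapshots are necessary and sufficient in the regime $m<K$ \cite{RMT1}; deterministic sources are treated in \cite{RMT2}. Fresh matrices decorrelate the snapshots, so these results do not carry over to \eqref{model}.

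\subsection{Earlier results for more sources than measurements}

With a common sensing matrix, Pal and Vaidyanathan \cite{PV} showed that order $m^2$ uncorrelated sources are identifiable. Khanna and Murthy \cite{KM} gave finite-sample guarantees for a constrained form of M-SBL \cite{WR07}. Fengler et al.\ \cite{FHJC} reached $K\asymp m^2/\log^2(n/K)$ with $L\gg K$ by nonnegative least squares. Identifiability and consistency of the likelihood approach are studied further in \cite{CSLY,LMXW,ZJC}. These analyses assume a diagonal source covariance and independent snapshots. Zhang and Rao \cite{ZR} introduced SBL algorithms for sources with an unknown common temporal covariance. We know of no sample complexity result for that model with $K>m$.

There is a reason for this gap. If $K\ge m$ and $X$ is unrestricted, then \emph{any} $m$ columns of $A$ explain $Y$ exactly, and recovery appears hopeless. Yet the sources are not chosen in response to $A$. An active column of $A$ is statistically dependent on $Y$, and an inactive column is not. We measure the strength of this dependence. Accordingly, our guarantees hold for each fixed $X$, with high probability over $A$.

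\subsection{Contributions}

\begin{enumerate}
\item \emph{Arbitrary sources.} We prove a non-asymptotic guarantee for every source matrix, with noise (Theorem~\ref{thm:any}). The detector is MUSIC, scanned over all subspace dimensions. It needs no knowledge of $K$, the noise or the correlations. In particular, uncorrelatedness is not needed to recover order $m^2/\log n$ sources (Corollary~\ref{cor:factor}).

\item \emph{A converse for every spectrum.} For Gaussian sources and $m\lesssim K\lesssim m^2/\log n$, recovery is governed by
\[
K\asymp m\sqrt{r/\log n},
\]
where $r$ is an effective rank of the correlation spectrum (Theorem~\ref{thm:order}). When $\log(n/K)\asymp\log n$, the scan uses the fewest possible measurements up to a constant factor.

\item \emph{An $m^{3/2}$ law with its exact constant.} Under worst-case nonsingular correlation and for $L\ge m$, the largest recoverable support size satisfies
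\[
K\sim\frac{m^{3/2}}{\sqrt{12}\,(\sqrt{\log n}+\sqrt{\log K})}.
\]
Theorem~\ref{thm:worst} also gives the sharp threshold for $L<m$.

\item \emph{The exact price of a given spectrum.} When $L/m$ tends to a limit above one, we find the sharp threshold for almost exact recovery in terms of the limiting eigenvalue density of $YY^T$ (Theorem~\ref{thm:spec}).
\end{enumerate}
We also show that M-SBL does not attain these limits (Proposition~\ref{prop:sbl}).

Several ingredients come from other fields. Testing one column against $Y$ is a detection problem in dense linear regression, which can be solved with far fewer samples than covariates \cite{ITV,KV}. The effective rank, the splitting of a spectrum into a head and a tail, and negative regularization come from work on benign overfitting \cite{BLLT,TB}. We use ridge leverage scores \cite{AM}, Capon's variational formula \cite{Capon}, and a known bound on mutual information by Fisher information \cite{ALPC}. The triangular group and the weights in Theorem~\ref{thm:worst} go back to minimax covariance estimation \cite{JS}. The weights in Theorem~\ref{thm:spec} appear in nonlinear shrinkage \cite{LP}, and its integral is a multiplicative analogue of free Fisher information \cite{Voi}.

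Section~\ref{sec:model} describes the model and the detectors, and Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:error} analyzes the support error, and Section~\ref{sec:main} derives the thresholds. Special cases are discussed in Section~\ref{sec:disc}, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\subsection{Notation}

The $i$th column of $A$ is $a_i$, and the $i$th row of $X$ is $x_i^T$. The submatrices $A_\cS$ and $X_\cS$ contain the active columns and rows. We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_F$ for the Frobenius norm. A standard Gaussian matrix has i.i.d.\ $\cN(0,1)$ entries. Logarithms are natural. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change between occurrences. In asymptotic statements $m\to\infty$, and w.h.p.\ means with probability tending to one.

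\section{System Model and the Detectors}\label{sec:model}

\subsection{Measurement model}

Throughout, $2\le m\le n$ and $A$ is standard Gaussian. The rows of $W$ are i.i.d.\ $\cN(0,\Sigma_w)$ for an arbitrary $L\times L$ matrix $\Sigma_w\succeq0$. The matrices $A$, $X$ and $W$ are independent. The usual normalization, with $\cN(0,1/m)$ entries and white noise of variance $\sigma^2$, corresponds to $\Sigma_w=m\sigma^2I$. We put
\[
s=\min\{m,L\},\qquad \Sigma=A_\cS A_\cS^T,\qquad R=YY^T.
\]
A decoder $\hat\cS$ is any function of $(A,Y)$, possibly randomized. Recovery is \emph{exact} if $\hat\cS=\cS$, and \emph{almost exact} if $|\hat\cS\triangle\cS|/K\to0$ in probability.

\subsection{Correlated Gaussian sources}

Theorem~\ref{thm:any} needs no source model. For the thresholds we use the temporal correlation model of \cite{ZR}.

\textbf{Assumption (G).} The support is a uniformly random $K$-subset of $\{1,\dots,n\}$, the rows of $X_\cS$ are i.i.d.\ $\cN(0,B)$ for a nonzero $L\times L$ matrix $B\succeq0$, and $W=0$.

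Given $A_\cS$, the matrix $Y$ is then distributed as $\Sigma^{1/2}GB^{1/2}$ with $G$ standard Gaussian. The decoder may know $K$, but it does not know the eigenvectors of $B$. Section~\ref{sec:intra} shows that the same model describes intra-vector correlation.

\subsection{Two subspace detectors}

\emph{The MUSIC scan.} Let $P_k$ project onto the $k$ leading eigenvectors of $R$, with ties broken using $Y$ alone. With $u=3\log n$, the output is
\begin{equation}\label{scan}
\hat\cS=\Big\{i:\ \|P_ka_i\|^2-\frac km\|a_i\|^2>2\sqrt{ku}+2u\ \text{ for some }1\le k<m\Big\}.
\end{equation}
Classical MUSIC uses only $k=K$, which is meaningless for $K\ge m$.

\emph{The Gram--Schmidt detector.} Orthonormalize the first $s$ columns of $Y$, in order, to get $q_1,\dots,q_s$. Complete them uniformly at random to an orthogonal matrix $Q=[q_1,\dots,q_m]$. Set
\begin{equation}\label{F}
F=\sum_{l=1}^mf_lq_lq_l^T,\qquad
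f_l=\begin{cases}m+1-2l,&l\le s,\\-s,&l>s.\end{cases}
\end{equation}
The output is the set of $K$ indices with the largest scores $a_i^TFa_i$. The matrix $F$ does not depend on the completion. Direct summation gives
\begin{equation}\label{fsums}
\sum_lf_l=0,\qquad
\sum_lf_l^2=2\sum_l(m-l)f_l=J_{m,L}:=\frac{m^3-(m-s)^3-s}{3}.
\end{equation}
Also $|f_l|\le m$, $\sum_l|f_l|\le2ms$, and $m^2s/4\le J_{m,L}\le m^2s$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Effective rank}

\begin{defn}
Let $b_1\ge b_2\ge\cdots$ be the eigenvalues of $B$. Put
\[
r_k(B)=k+\frac{\big(\sum_{j>k}b_j\big)^2}{\sum_{j>k}b_j^2}\quad\text{for }k<\rank B,
\]
and $r_k(B)=\rank B$ otherwise.
\end{defn}
By the Cauchy--Schwarz inequality, $r_k(B)$ is nondecreasing in $k$ and at most $\rank B$.

\subsection{Gaussian quadratic forms and matrices}

\begin{proposition}\label{prop:quad}
Let $\xi\sim\cN(0,I)$, let $N$ be symmetric, and put $\zeta=\xi^TN\xi-\tr N$.
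\begin{enumerate}
\item[(i)] For $u>0$ and either sign, $\PP(\pm\zeta>2\|N\|_F\sqrt u+2\|N\|u)\le e^{-u}$.
\item[(ii)] If $u\to\infty$ and $\|N\|\sqrt u=o(\|N\|_F)$, the maximum of $\lfloor e^u\rfloor$ independent copies of $\zeta$ is $(2+o(1))\|N\|_F\sqrt u$ w.h.p.
\end{enumerate}
\end{proposition}
\begin{proof}
For $2|t|\,\|N\|<1$ we have $\log\EE e^{t\zeta}=\sum_{p\ge2}(2t)^p\tr(N^p)/(2p)$. Part (i) is the resulting sub-gamma bound \cite[Sec.~2.4]{BLM}. In (ii), the same series and the G\"artner--Ellis theorem give $\PP(\zeta>x\|N\|_F\sqrt u)=e^{-(x^2/4+o(1))u}$ for each $x>0$.
\end{proof}

\begin{proposition}[\cite{Ver,Muir,HMT}]\label{prop:wish}
Let $G$ be $m\times k$ standard Gaussian, with $k\ge m$. With probability at least $1-2e^{-t^2/2}$, its singular values lie within $\sqrt m+t$ of $\sqrt k$. If $k>m+1$, then $\EE(GG^T)^{-1}=I/(k-m-1)$. If $k\ge10m\ge20$, then $\EE\|GG^T\|^6\le Ck^6$ and $\EE\|(GG^T)^{-1}\|^6\le Ck^{-6}$.
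\end{proposition}
The last bound follows by integrating the tail estimate $\PP\big(\|G^\dagger\|\ge te\sqrt k/(k-m+1)\big)\le t^{-(k-m+1)}$, $t\ge1$, of \cite[Prop.~10.4]{HMT}.

\subsection{Information inequalities}

\begin{proposition}\label{prop:info}
\leavevmode
\begin{enumerate}
\item[(i)] (Fano.) Let $\mathcal E(O)$ be a family of supports determined by an observation $O$. If each such family has prior probability at most $p<1$, then $\PP(\cS\in\mathcal E(O))\le(I(\cS;O)+\log2)/\log(1/p)$.
\item[(ii)] Let $\theta$ have density $e^{-V}$ on an open convex set, with $\nabla^2V\succeq\alpha I$. If $\sqrt{p(O|\theta)}$ is weakly differentiable in $\theta$, then $I(\theta;O)\le(2\alpha)^{-1}\EE\|\nabla_\theta\log p(O|\theta)\|^2$.
\item[(iii)] For a vector field $v$ in the Gaussian Sobolev space $W^{1,2}$, the function $\delta v(\xi)=\langle\xi,v(\xi)\rangle-\operatorname{div}v(\xi)$ satisfies $\EE(\delta v)^2\le\EE\|v\|^2+\EE\|Dv\|_F^2$.
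\end{enumerate}
\end{proposition}
Part (ii) is the logarithmic Sobolev inequality \cite{BL} for $\theta\mapsto p(O|\theta)$, integrated over $O$; compare \cite{ALPC}. Part (iii) is \cite[Prop.~1.3.1]{Nua}.

\section{Analysis of the Support Error}\label{sec:error}

\subsection{A guarantee for every source matrix}

Fix $X$, and let $M=X^TX+\Sigma_w$ be the covariance of a row of $Y$. For $\kappa>0$, define the degrees of freedom and the ridge leverage scores
\[
d_p(\kappa)=\tr\big[M^p(M+\kappa I)^{-p}\big]\quad(p=1,2),\qquad
\ell_i(\kappa)=x_i^T(M+\kappa I)^{-1}x_i\in[0,1].
\]

\begin{theorem}\label{thm:any}
Let $X$ and $\Sigma_w$ be arbitrary. With probability at least $1-2/n$, the output of the MUSIC scan is contained in $\cS$ and contains every $i$ for which some $\kappa>0$ satisfies
\begin{equation}\label{cond}
d_2(\kappa)\le\frac m8,\qquad
m\,\ell_i(\kappa)\ge C\Big(\sqrt{\min\{m,d_1(\kappa)\}\log n}+\log n\Big).
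\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:any}.
\end{proof}

Only $d_2$ has to be smaller than $m$. In the noiseless case the leverage scores sum to $d_1$, which can be much larger than $m$. This is what lets the scan reach the quadratic regime.

\subsection{The information carried by the measurements}

Under (G), the law of $R$ given $A_\cS$ depends on $B$ only through its eigenvalues. Suppose the eigenvectors of $B$ are drawn uniformly at random. Then $Y$ is right-rotation invariant given $(\cS,A)$, so $(\cS,A)\to A_\cS\to R\to Y$ is a Markov chain. Since $\cS$ and $A$ are independent,
\begin{equation}\label{chain}
I(\cS;A,Y)=I(\cS;Y\mid A)\le I(A_\cS;R)=I(\Sigma;R).
\end{equation}

\begin{proposition}\label{prop:mi}
Under (G) with $K\ge3m$, every $B$ satisfies $I(A_\cS;R)\le Cm^2r_{40m}(B)/K$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:mi}.
\end{proof}

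\subsection{Quadratic scores}

Exact constants call for weighting the subspaces instead of scanning them.

\begin{proposition}\label{prop:score}
Assume (G) and $K/m\to\infty$, and fix $\varepsilon>0$. Let $F\ne0$ be a symmetric traceless matrix computed from $Y$. Suppose that a deterministic sequence $J$ satisfies, w.h.p.,
\[
\tr(F\Sigma)\ge(1-o(1))\sqrt J\,\|F\|_F,\qquad \sqrt J\,\|F\|=o(K\|F\|_F).
\]
Then selecting the $K$ largest scores $a_i^TFa_i$ gives exact recovery w.h.p.\ if $J\ge(4+\varepsilon)K^2(\sqrt{\log n}+\sqrt{\log K})^2$. It gives almost exact recovery if $n/K\to\infty$ and $J\ge(4+\varepsilon)K^2\log(n/K)$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:score}.
\end{proof}

For the Gram--Schmidt basis, the relevant distributions are explicit. Factor a matrix $N\succ0$ as $TT^T$, with $T$ upper triangular with positive diagonal, and put $\Lambda(N)=\sum_lf_l\log T_{ll}$.

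\begin{proposition}\label{prop:flag}
Assume (G), $B\succ0$ and $K\ge m$.
\begin{enumerate}
\item[(i)] Given $(\cS,A)$, the matrix $Q$ has density $\exp\Lambda(Q^T\Sigma Q)$ with respect to Haar measure. In particular, its law does not depend on $B$.
\item[(ii)] Given $\cS$, we have $Q^TA_\cS=TU$. Here $U$ is a uniformly distributed $m\times K$ matrix with orthonormal rows, and $T$ is upper triangular with $T_{ll}^2\sim\chi^2_{K-m+l+f_l}$ and $T_{lj}\sim\cN(0,1)$ for $l<j$. These entries, $U$, and the standard Gaussian vectors $Q^Ta_j$, $j\notin\cS$, are independent.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:flag}.
\end{proof}

\section{Support Recovery of Correlated Sources:\\Necessary and Sufficient Conditions}\label{sec:main}

\begin{theorem}[Every spectrum]\label{thm:order}
Assume (G), $K\ge3m$ and $n\ge2K$.
\begin{enumerate}
\item[(a)] The MUSIC scan recovers $\cS$ exactly with probability at least $1-3/n$ if
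\[
m^2\min\{K,\,r_{\lfloor m/16\rfloor}(B)\}\ge CK^2\log n.
\]
\item[(b)] Suppose that
\[
m^2\,r_{40m}(B)\le cK^2\log(n/K).
\]
Then every decoder, even one that knows the eigenvalues of $B$, has error probability at least $1/2$ for some choice of the eigenvectors.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is deduced from Theorem~\ref{thm:any} in Appendix~\ref{app:order}. For (b), draw the eigenvectors uniformly at random. Since $\log\binom nK\ge K\log(n/K)\ge6\log2$, Fano's inequality, \eqref{chain} and Proposition~\ref{prop:mi} bound the average success probability by $Cc+1/6$.
\end{proof}

To see that the two parts match, let
\[
m_\star=\min\{k\ge1:\ k^2r_k(B)\ge K^2\log n\}.
\]
Suppose $\log(n/K)\asymp\log n$ and $\sqrt{K\log n}\le m_\star\le cK$. Since $r_k$ is monotone in $k$, the least number of measurements that permits exact recovery is $\Theta(m_\star)$, with constants independent of $B$ and $L$.

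Every nonsingular $B$ has $r_k(B)\ge\min\{k,L\}$. So for $L\ge m$, no such correlation can reduce the recoverable support size below order $m^{3/2}/\sqrt{\log n}$. The next theorem locates this limit exactly.

\begin{theorem}[Worst-case correlation]\label{thm:worst}
Assume (G), $s\to\infty$, $K/m\to\infty$ and $n\ge2K$. Fix $\varepsilon>0$, and let $J_{m,L}$ be as in \eqref{fsums}.
\begin{enumerate}
\item[(a)] If $J_{m,L}\ge(4+\varepsilon)K^2(\sqrt{\log n}+\sqrt{\log K})^2$, the Gram--Schmidt detector satisfies $\inf_{B\succ0}\PP(\hat\cS=\cS)\to1$.
\item[(b)] If $J_{m,L}\le(4-\varepsilon)K^2(\sqrt{\log n}+\sqrt{\log K})^2$, every sequence of decoders satisfies $\inf_{B\succ0}\PP(\hat\cS=\cS)\to0$.
\end{enumerate}
For every $L\ge m$ we have $J_{m,L}=(m^3-m)/3$.
\end{theorem}
\begin{proof}
Write $J=J_{m,L}$. By Proposition~\ref{prop:flag}, the error probability of the detector does not depend on $B$, and the variables $q_l^T\Sigma q_l$ are independent $\chi^2_{K+f_l}$. Hence $\tr(F\Sigma)$ has mean $J$ and variance at most $2(K+m)J$. Under the hypothesis of (a), this variance is $o(J^2)$. Since $\|F\|_F=\sqrt J$ and $\|F\|\le m=o(K)$, Proposition~\ref{prop:score} gives (a). Part (b) is proved in Appendix~\ref{app:worst}.
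\end{proof}

Finally, consider a given spectrum. Let $L/m\to\omega\in(1,\infty)$. Let the eigenvalues of $B$ lie in a fixed compact subset of $(0,\infty)$, and let their empirical distribution converge. For an $m\times L$ standard Gaussian $G$, the eigenvalue distribution of $GBG^T/m$ then converges to a deterministic limit \cite{SB}. The limit is compactly supported in $(0,\infty)$. Its Stieltjes transform extends continuously from the upper half-plane to the real axis, so it has a continuous density $\rho$ \cite{SC}. Define
\begin{equation}\label{Jrho}
\cJ(\rho)=\frac13+\frac{4\pi^2}{3}\int x^2\rho(x)^3\,dx.
\end{equation}

\begin{theorem}[A given limiting spectrum]\label{thm:spec}
In this setting assume (G), $K/m\to\infty$ and $n/K\to\infty$, and fix $\varepsilon>0$.
\begin{enumerate}
\item[(a)] If $m^3\cJ(\rho)\ge(4+\varepsilon)K^2\log(n/K)$, a polynomial-time decoder, depending only on $\rho$, $\varepsilon$ and $K$, achieves almost exact recovery uniformly over the eigenvectors of $B$.
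\item[(b)] If $m^3\cJ(\rho)\le(4-\varepsilon)K^2\log(n/K)$, no decoder does so, even one that knows the eigenvalues of $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:spec}.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The case of bounded correlation and common factors}

\begin{corollary}\label{cor:factor}
Let $\Sigma_w=m\sigma^2I$ and $s\ge\log n$. Suppose $L^{-1}X_\cS X_\cS^T=\Gamma+\Gamma'$, where $\Gamma,\Gamma'\succeq0$, $\Gamma\ne0$ and $\rank\Gamma'\le m/16$. The MUSIC scan recovers $\cS$ exactly with probability at least $1-2/n$ if
\[
\min_i\Gamma_{ii}\ge C\sqrt{\log n}\,\Big(\frac{\|\Gamma\|_F+\sqrt s\,\|\Gamma\|}{m}+\frac{\sigma^2}{\sqrt L}\Big).
\]
\end{corollary}
\begin{proof}
Take $\kappa=L\kappa'$ with $\kappa'^2=32(\|\Gamma\|_F^2+m^2\sigma^4/L)/m$. By Weyl's inequality, $d_2(\kappa)\le\rank\Gamma'+m/16\le m/8$. Put $\tau=\kappa'+m\sigma^2/L$. The function $x/(x+\tau)$ is operator monotone, so
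\[
\ell_i(\kappa)=\big[(\Gamma+\Gamma')(\Gamma+\Gamma'+\tau I)^{-1}\big]_{ii}\ge\frac{\Gamma_{ii}}{\|\Gamma\|+\tau}.
\]
Since $\min\{m,d_1\}\le s$, condition \eqref{cond} holds.
\end{proof}

For example, let $X_\cS=B_1^{1/2}ZB_2^{1/2}$, where $Z$ is standard Gaussian and $B_1,B_2$ are correlation matrices of bounded norm. This model has both kinds of correlation. Take $\Gamma'=0$. For $L\ge C\log n$, Propositions~\ref{prop:quad} and~\ref{prop:wish} give $\Gamma_{ii}\ge1/2$ and $\|\Gamma\|\le C(1+K/L)$ w.h.p. Also $\rank\Gamma\le\min\{K,L\}$. Exact recovery therefore holds w.h.p.\ if
\[
m\le K\le cm^2/\log n,\qquad L\ge C(K/m+\sigma^2)^2\log n,
\]
with constants depending on the two norms. The conclusion survives the addition to $X_\cS$ of any fixed matrix of rank at most $cs$, however large its entries. To see this, take $\Gamma=L^{-1}X_\cS\Pi X_\cS^T$, where $\Pi$ projects onto the orthogonal complement of the row space of that matrix.

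\subsection{The case of slowly and rapidly decaying spectra}

The table evaluates Theorem~\ref{thm:order} for $L\ge80m$ and $k\asymp m$, $k\le40m$. The last column applies in the range $3m\le K\le cm^2/\log n$, with $\log(n/K)\asymp\log n$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Eigenvalues of $B$ & Order of $r_k(B)$ & Order of the largest $K$\\ \hline
flat, with at most $m/16$ larger ones & $L$ & $m\sqrt{L/\log n}$\\
$j^{-\alpha}$, $0\le\alpha<1/2$ & $L$ & $m\sqrt{L/\log n}$\\
$j^{-\alpha}$, $1/2<\alpha<1$ & $m^{2\alpha-1}L^{2-2\alpha}$ & $m^{\alpha+1/2}L^{1-\alpha}/\sqrt{\log n}$\\
$j^{-\alpha}$, $\alpha>1$ & $m$ & $m^{3/2}/\sqrt{\log n}$\\ \hline
\end{tabular}
\end{center}
Thus a few strong modes cost only a constant factor, while polynomial decay already produces the worst-case order.

Theorem~\ref{thm:spec} makes $m\cJ(\rho)$ an exact effective number of snapshots. For $B=I$, the Marchenko--Pastur density gives $\cJ(\rho)=\omega$, so every snapshot counts. The first term of \eqref{Jrho} is the contribution that no correlation can remove. It agrees with the constant in Theorem~\ref{thm:worst}.

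\subsection{The case of intra-vector correlation}\label{sec:intra}

Let the snapshots be independent, with source covariance $ZBZ^T$. Here $Z$ is a standard Gaussian matrix of factor loadings, and $B$ contains the factor strengths. Given $(\cS,A,Z)$, the snapshots are i.i.d.\ Gaussian with covariance $A_\cS ZBZ^TA_\cS^T$. This is precisely the matrix $R$ of model (G). Hence the converses of Section~\ref{sec:main} hold for this model, \emph{however many} snapshots are taken.

On the other hand, write $X_\cS=ZB^{1/2}\Phi$, where $\Phi$ contains the standard Gaussian factor values. Given $\Phi$, this is model (G) with covariance $\Phi^TB\Phi$. After rescaling, its nonzero eigenvalues converge to those of $B$ as the number of snapshots grows. The direct parts therefore hold too, once there are enough snapshots.

\subsection{The case of M-SBL with one dominant mode}

M-SBL, run with a noise parameter $\sigma_0^2>0$, minimizes $\log\det\Sigma_\gamma+L^{-1}\tr(\Sigma_\gamma^{-1}R)$ over $\gamma\in\RR_+^n$, where $\Sigma_\gamma=A\diag(\gamma)A^T+\sigma_0^2I$.

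\begin{proposition}\label{prop:sbl}
Assume (G), $K\ge3m$, $n\ge2K$ and $B=\diag(\beta,1,\dots,1)$. Let $\cT_\beta$ index the $m$ largest entries of a global minimizer of the M-SBL objective. For every $L$ and $\sigma_0^2$,
\[
\limsup_{\beta\to\infty}\PP(\cT_\beta\subseteq\cS)\le C\Big(\frac mK+\frac1m\Big).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:sbl}.
\end{proof}

For $K\gg m\gg1$ and large $\beta$, no thresholding of the M-SBL solution therefore returns $\cS$, except with small probability. Yet $r_k(B)=L$ for $k\ge1$ and $\beta\ge1$. With $L\ge K$, the MUSIC scan recovers order $m^2/\log n$ sources from the same data.

\section{Conclusions}\label{sec:concl}

With a Gaussian sensing matrix, more sources than measurements can be recovered without assuming that they are uncorrelated. For Gaussian sources, the cost of correlation is determined by an effective rank. It moves the limit from order $m^2$ down to order $m^{3/2}$, up to logarithms, and no further as long as the correlation is nonsingular and $L\ge m$. Simple subspace detectors attain these limits. The following questions are not settled here.
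\begin{enumerate}
\item[(i)] Our converses are proved without noise. They remain valid with noise, but need not be tight. What are the limits at low signal-to-noise ratio?
\item[(ii)] Does Theorem~\ref{thm:spec} hold for exact recovery, with $\log(n/K)$ replaced by $(\sqrt{\log n}+\sqrt{\log K})^2$? Our proof gives the direct part only.
\item[(iii)] Which structured sensing matrices, such as those of sparse arrays, obey the same laws?
\end{enumerate}

\appendices

\section{Proof of Theorem~\ref{thm:any}}\label{app:any}

If $i\notin\cS$, then $a_i$ is independent of $Y$. The matrix $P_k-(k/m)I$ is traceless, with Frobenius norm at most $\sqrt k$ and spectral norm at most one. By Proposition~\ref{prop:quad}(i), the probability of any false alarm is at most $nme^{-u}\le1/n$.

Now fix $i$ and $\kappa$ satisfying \eqref{cond}. Write $a=a_i$, $x=x_i$, $\ell=\ell_i(\kappa)$ and $D=\min\{m,d_1(\kappa)\}$. Since $\ell\le1$, we have $m\ge C\log n$. It suffices to show that $i$ is missed with probability $O(n^{-3})$.

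\subsubsection*{Step 1: A coercivity bound}
Write $Y=ax^T+Y_0$. The matrix $Y_0$ is independent of $a$, and its rows are i.i.d.\ $\cN(0,M_0)$ with $M_0=M-xx^T\preceq M$. A rotation of $\RR^L$ leaves $R$ unchanged, so assume $M_0=\diag(M_1,M_2)$, where $M_1$ contains the $p$ eigenvalues above $\kappa$. Split $Y_0=[Y_1,Y_2]$ and $x=(x_{(1)},x_{(2)})$ accordingly. By monotonicity of eigenvalues,
\[
p\le\min\{2d_1,4d_2\}\le m/2,\qquad \tr M_2\le2\kappa d_1,\qquad \tr M_2^2\le4\kappa^2d_2\le m\kappa^2.
\]
Put $G_1=Y_1M_1^{-1/2}$. With probability $1-O(e^{-m})$,
\begin{gather*}
\|Y_2Y_2^T-(\tr M_2)I\|\le24m\kappa,\qquad \|G_1\|\le4\sqrt m,\\
\|Y_2x_{(2)}\|^2\le5m\kappa\|x_{(2)}\|^2,\qquad \|Y_2\|_F^2\le(4d_1+3)m\kappa.
\end{gather*}
The first bound is Proposition~\ref{prop:quad}(i) at level $4m$, applied on a $1/4$-net of the sphere with at most $9^m$ points. The second is Proposition~\ref{prop:wish}. The last two are Proposition~\ref{prop:quad}(i) at level $m$. Condition on a $Y_0$ satisfying all four.

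Let $z=\tr M_2-36m\kappa$, which may have either sign. Then $12m\kappa I\preceq Y_2Y_2^T-zI\preceq60m\kappa I$. For $t\in\RR$ and $w\in\RR^m$, expanding the square gives
\[
\|tx_{(2)}+Y_2^Tw\|^2-z\|w\|^2\ge\tfrac12t^2\|x_{(2)}\|^2+2m\kappa\|w\|^2.
\]
Since $M_1\succeq\kappa I$, the triangle and Cauchy--Schwarz inequalities give
\[
\|tx_{(1)}+Y_1^Tw\|^2+m\kappa\|w\|^2
\ge\kappa\big(\|tM_1^{-1/2}x_{(1)}+G_1^Tw\|^2+m\|w\|^2\big)
\ge\frac{\kappa t^2}{17}\|M_1^{-1/2}x_{(1)}\|^2.
\]
Also $\ell\le\|M_1^{-1/2}x_{(1)}\|^2+\|x_{(2)}\|^2/\kappa$. Adding the two bounds, we obtain
\begin{equation}\label{coercive}
\Psi(t,w):=\|tx+Y_0^Tw\|^2-z\|w\|^2\ge\frac{\kappa\ell}{17}\,t^2+m\kappa\|w\|^2.
\end{equation}

\subsubsection*{Step 2: Two resolvents}
Let $\lambda=\max\{m\kappa,-z\}\in[m\kappa,36m\kappa]$, and define
\[
H=\lambda(R-zI)^{-1},\qquad H_0=\lambda(Y_0Y_0^T-zI)^{-1}.
\]
Taking $t=a^Tw$ or $t=0$ in \eqref{coercive} shows that $0\prec H,H_0\preceq I$. Their difference has rank at most two, so $|\tr H-\tr H_0|\le2$. On $\ker Y_1^T$, which has dimension at least $m/2$, the quadratic form of $Y_0Y_0^T-zI$ is at most $60m\kappa$. Hence $\tr H_0\ge m/120$.

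If $d_1\le m$, then $\lambda=-z\ge34m\kappa$, and Weyl's inequality gives $\tr(I-H_0)\le p+\|Y_2\|_F^2/\lambda\le3d_1+1$. Thus, in all cases,
\begin{equation}\label{traces}
\tr(I-H_0)\le3D+1,\qquad \tr(I-H)\le3D+3.
\end{equation}

\subsubsection*{Step 3: The active column lowers the resolvent}
Let $w_0$ minimize $\Psi(1,\cdot)$, and write the minimum as $\kappa\psi$. By \eqref{coercive}, $\psi\ge\ell/17$ and $\|w_0\|^2\le\psi/m$. Put $\alpha=a^TH_0a$. Completing the square gives
\[
\frac{\lambda}{a^THa}=\min_{a^Tw=1}\Psi(1,w)=\kappa\psi+\frac{\lambda(1-a^Tw_0)^2}{\alpha}.
\]
Both $H_0$ and $w_0$ are independent of $a$. With probability $1-O(e^{-u})$, therefore, $\alpha\ge m/240$ and $|a^Tw_0|\le\sqrt{2u\psi/m}$. By \eqref{cond}, $m\psi$ exceeds a large multiple of $u$. Hence
\[
\frac{\alpha}{a^THa}\ge1+c\psi-2\sqrt{2u\psi/m}\ge1+c'\ell,
\]
and so $a^THa\le a^TH_0a-cm\ell$.

\subsubsection*{Step 4: From the resolvent to a projector}
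For symmetric $N$, let $\mu(N)=a^TNa-(\tr N)\|a\|^2/m$. By Proposition~\ref{prop:quad}(i) and \eqref{traces}, with probability $1-O(e^{-u})$ we have $\mu(I-H_0)\ge-C'(\sqrt{Du}+u)$ and $\|a\|^2\le5m$. Together with Step 3 and $|\tr H-\tr H_0|\le2$, this gives
\begin{equation}\label{excess}
\mu(I-H)\ge cm\ell-C''(\sqrt{Du}+u).
\end{equation}
Now $I-H$ is an increasing function of $R$ with values in $[0,1]$. Therefore $I-H=\sum_{k=1}^mc_kP_k$, with $c_k\ge0$, $\sum c_k\le1$ and $\sum kc_k\le3D+3$. Note that $\mu(P_m)=0$. If $i\notin\hat\cS$, then by Cauchy--Schwarz
\[
\mu(I-H)\le\sum_kc_k(2\sqrt{ku}+2u)\le2\sqrt{(3D+3)u}+2u.
\]
This contradicts \eqref{excess} when the constant in \eqref{cond} is large enough. \qed

\section{Proof of Proposition~\ref{prop:mi}}\label{app:mi}

We may take $B$ diagonal and delete its zero eigenvalues, so that $L=\rank B$. Then $R=\sum_jb_jy_jy_j^T$, where the $y_j$ are i.i.d.\ $\cN(0,\Sigma)$ given $A_\cS$. If $L\le40m$, then $r_{40m}(B)=L$, and the inequality $-\log x\le1/x-1$ gives
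\begin{equation}\label{small}
I(A_\cS;y_1,\dots,y_L)\le L\,\EE D_{\rm KL}\big(\cN(0,\Sigma)\,\|\,\cN(0,KI)\big)
\le\frac L2\,\EE\tr(K\Sigma^{-1}-I)\le\frac{2Lm^2}{K}.
\end{equation}

Now let $L>4k$ with $k=10m$. Choose $\kappa>0$ so that $\Theta=B(B+\kappa I)^{-1}$ has $\tr\Theta^2=k$, and put $t=\tr\Theta\ge k$. The first $4k$ diagonal entries of $\Theta$ sum to at most $2k$. For $j>4k$ we have $\Theta_{jj}\le1/2$, so $b_j/(2\kappa)\le\Theta_{jj}\le b_j/\kappa$. These entries therefore sum to at most $2\sqrt{k(r_{4k}(B)-4k)}$. Thus
\begin{equation}\label{tk}
t^2/k\le8\,r_{40m}(B).
\end{equation}

\subsubsection*{Step 1: Representing the score}
Let $R_0=GBG^T$, with $G$ an $m\times L$ standard Gaussian matrix. By the polar decomposition of $GB^{1/2}$, the density of $R_0$ is proportional to
\[
(\det R_0)^{(L-m-1)/2}\int\exp\big(-\tfrac12\tr(R_0V^TB^{-1}V)\big)\,dV,
\]
where $V$ ranges over $L\times m$ matrices with orthonormal columns. This density is smooth and positive on the positive definite cone.

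Fix $\Delta\in\RR^{m\times m}$. Let $\zeta_\Delta$ be the score at $\epsilon=0$ of the family $(I+\epsilon\Delta)R_0(I+\epsilon\Delta)^T$. The obvious way to generate this perturbation is to move $G$ along $\Delta G$. That costs Fisher information of order $L\|\Delta\|_F^2$. We use a cheaper vector field with the same effect. Put
\[
N_1=G\Theta G^T,\qquad N_2=G\Theta^2G^T,\qquad \Theta'=\Theta(I-\Theta),\qquad U=N_2^{-1}G\Theta',
\]
and define
\[
v(G)=\Delta\,(G\Theta+N_1U).
\]
Since $\Theta'B=\kappa\Theta^2$ and $\Theta(B+\kappa I)=B$, we have $vBG^T=\Delta R_0$. The derivative of $R_0$ along $v$ is therefore $\Delta R_0+R_0\Delta^T$. For smooth $\varphi$ with compact support in the cone, integration by parts gives $\EE[\varphi(R_0)\zeta_\Delta]=\EE[\varphi(R_0)\,\delta v]$.

\subsubsection*{Step 2: Bounding the field}
The derivative of $v$ in a direction $E$ is
\[
\Delta\Big[E\Theta+E\Theta G^TU+G\Theta E^TU+N_1N_2^{-1}\big(E\Theta'-E\Theta^2G^TU-G\Theta^2E^TU\big)\Big].
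\]
The linear maps $E\mapsto L_1EL_2$ and $E\mapsto L_1E^TL_2$ have Frobenius norm $\|L_1\|_F\|L_2\|_F$. Moreover, $\|\Theta'\|_F\le\|\Theta\|_F=\sqrt k$ and $\|U\|_F^2\le m\|N_2^{-1}\|$. Each of $G\Theta$, $G\Theta'$ and $G\Theta^2$ has norm at most $\|N_2\|^{1/2}$. Hence
\[
\|v\|_F^2+\|Dv\|_F^2\le C\|\Delta\|_F^2\big(1+\|N_1\|\|N_2^{-1}\|\big)^2\big(k+\|N_2\|+m\|N_2\|\|N_2^{-1}\|\big).
\]

The diagonal of $\Theta^2$ lies in $[0,1]^L$ and sums to $k$. It is thus a convex combination of indicator vectors of $k$-sets. Both $\|N\|^6$ and $\|N^{-1}\|^6$ are convex in $N\succ0$. Jensen's inequality and Proposition~\ref{prop:wish} give $\EE\|N_2\|^6\le Ck^6$ and $\EE\|N_2^{-1}\|^6\le Ck^{-6}$. Using $\lceil t\rceil$-sets, we get $\EE\|N_1\|^6\le Ct^6$ in the same way. By H\"older's inequality, the last display has expectation at most $C\|\Delta\|_F^2\,t^2/k$.

The field $v$ is smooth outside the rank-deficient matrices. These have codimension at least two, so almost every line parallel to a coordinate axis avoids them. Thus $v\in W^{1,2}$. Step 1 gives $\zeta_\Delta=\EE[\delta v\mid R_0]$, and Proposition~\ref{prop:info}(iii) with \eqref{tk} yields
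\begin{equation}\label{fisher}
\EE\zeta_\Delta^2\le C\,r_{40m}(B)\,\|\Delta\|_F^2.
\end{equation}

\subsubsection*{Step 3: From Fisher information to mutual information}
Given $A_\cS$, the matrix $R$ is distributed as $gR_0g^T$ for any $g$ with $gg^T=\Sigma$. Moving $A_\cS$ in a direction $E$ changes $\Sigma$ at the rate $\Sigma^{1/2}(\Delta+\Delta^T)\Sigma^{1/2}$, where $\Delta=\Sigma^{-1/2}EA_\cS^T\Sigma^{-1/2}$. The Fisher information in this direction is therefore $\EE\zeta_\Delta^2$. Summed over an orthonormal basis of directions $E$, the norms $\|\Delta\|_F^2$ add up to $m\tr\Sigma^{-1}$.

The likelihood is smooth in $A_\cS$ outside a set of codimension at least two. Proposition~\ref{prop:info}(ii), with $\alpha=1$, and \eqref{fisher} now give
\[
I(A_\cS;R)\le C\,r_{40m}(B)\,m\,\EE\tr\Sigma^{-1}=\frac{Cm^2r_{40m}(B)}{K-m-1}.
\]
Since $K-m-1\ge K/2$, the proposition follows. \qed

\section{Proof of Proposition~\ref{prop:score}}\label{app:score}

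Normalize $\|F\|_F=1$ and put $\theta=\sqrt J/(2K)$. Then $\theta\|F\|\to0$. Since $\|F\|\ge m^{-1/2}$, also $\theta^2=o(m)$. Condition on $(\cS,\Sigma,Y)$ satisfying the hypotheses and $\|\Sigma\|\le(1+o(1))K$. Let $u\le\theta^2$.

The inactive columns are standard Gaussian. By Proposition~\ref{prop:quad}(i), an inactive score exceeds $(2+o(1))\sqrt u$ with probability at most $e^{-u}$.

The law of $Y$ depends on $A_\cS$ only through $\Sigma$. Hence $\Sigma^{-1/2}A_\cS$ is still uniformly distributed among matrices with orthonormal rows. An active column thus has the law of $\Sigma^{1/2}\xi/\|\tilde\xi\|$, where $\tilde\xi\sim\cN(0,I_K)$ and $\xi$ consists of its first $m$ coordinates. The matrix $\Sigma^{1/2}F\Sigma^{1/2}/K$ has trace at least $(2-o(1))\theta$, and its Frobenius and spectral norms are at most $1+o(1)$ times those of $F$. Also $\|\tilde\xi\|^2=(1+o(1))K$ outside probability $2e^{-u}$. An active score is therefore below $(2-o(1))\theta-2\sqrt u$ with probability at most $3e^{-u}$.

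For exact recovery, take $u=\log n+\sqrt{\log n}$ for inactive columns and $u=\log K+\sqrt{\log K}$ for active ones. By a union bound, the two groups of scores are separated w.h.p. For almost exact recovery, take $u=\log(n/K)+\sqrt{\log(n/K)}$ and $u=\theta$, respectively. By Markov's inequality, some threshold then misclassifies only $o(K)$ indices w.h.p. The same follows for the selection of the $K$ largest scores. \qed

\section{Proof of Proposition~\ref{prop:flag}}\label{app:flag}

Write $B=D^TD$, with $D$ upper triangular with positive diagonal. Then $Y=A_\cS ZD$ with $Z$ standard Gaussian. Right multiplication by $D$ does not change $q_1,\dots,q_s$, so we may take $B=I$ and $L=s$.

Write $Y=QV$, where $V$ is $m\times s$ upper triangular with positive diagonal. The Jacobian of the QR factorization is $\prod_{l\le s}V_{ll}^{m-l}$ \cite[Sec.~2.1]{Muir}. With $Q^T\Sigma Q=TT^T$, the density of $Q$ is thus a constant times
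\[
(\det T)^{-s}\int\exp\big(-\tfrac12\|T^{-1}V\|_F^2\big)\prod_{l\le s}V_{ll}^{m-l}\,dV.
\]
The substitution $V=TV'$ has Jacobian $\prod_{l\le s}T_{ll}^{s-l+1}$. It turns this expression into a constant times $\prod_lT_{ll}^{f_l}$. Taking $\Sigma=I$ shows that the overall constant is one. This proves (i).

By (i) and rotation invariance, $Q^TA_\cS$ has density $\prod_lT_{ll}^{f_l}$ with respect to the standard Gaussian law. The other columns of $Q^TA$ are independent of it and standard Gaussian. Under the Gaussian law, the Bartlett decomposition \cite[Sec.~3.2]{Muir}, applied from the last row upwards, gives the representation in (ii) with $T_{ll}^2\sim\chi^2_{K-m+l}$. The factor $T_{ll}^{f_l}$ adds $f_l$ degrees of freedom and preserves independence. \qed

\section{Proof of Theorem~\ref{thm:order}(a)}\label{app:order}

Put $k=\lfloor m/16\rfloor$, $r=r_k(B)$, $u=3\log n$ and $t(\kappa)=\tr[B(B+\kappa I)^{-1}]$. Since $K\ge m$, the hypothesis makes both $m$ and $r$ large multiples of $\log n$.

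We first bound the leverage scores. Fix $\kappa$ with $t(\kappa)\ge36u$, and let $i\in\cS$. Then $\ell_i(K\kappa)=q/(1+q)$, where $q=x_i^T(M_0+K\kappa I)^{-1}x_i$ and $M_0=\sum_{j\ne i}x_jx_j^T$. Let $w=(B+\kappa I)^{-1}x_i$. By Proposition~\ref{prop:quad}(i), outside probability $2e^{-u}$ we have $w^TM_0w\le5Kw^TBw$ and $x_i^Tw\ge t(\kappa)/2$. By Cauchy--Schwarz,
\begin{equation}\label{lev}
q\ge\frac{(x_i^Tw)^2}{w^T(M_0+K\kappa I)w}\ge\frac{t(\kappa)}{10K},
\qquad\text{so}\qquad
\ell_i(K\kappa)\ge c\min\Big\{1,\frac{t(\kappa)}K\Big\}.
\end{equation}

If $\rank B\le k$, choose $\kappa$ so small that $t(\kappa)\ge r/2$. Then $d_2\le d_1\le r\le m/8$ and $m\ell_i\ge cmr/K$. The hypothesis gives \eqref{cond}.

Otherwise, let $\kappa_0^2=k^{-1}\sum_{j>k}b_j^2$ and $y_j=b_j/\kappa_0$. Note that $2t(\kappa_0)\ge\sum_j\min\{1,y_j\}$. This sum is at least $k$: that is clear if $y_k\ge1$, and otherwise it follows from $\sum_{j>k}y_j^2=k$. Since $y\le\min\{1,y\}+y^2$,
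\[
\sqrt{k(r-k)}=\sum_{j>k}y_j\le2t(\kappa_0)+k\le4t(\kappa_0).
\]
Hence $t(\kappa_0)\ge\sqrt{kr}/5$. For $\kappa=7\kappa_0\sqrt{1+r/K}$, we get
\[
t(\kappa)\ge t(\kappa_0)\,\kappa_0/\kappa\ge c\sqrt{m\min\{K,r\}}.
\]
By the hypothesis, $t(\kappa)\ge36u$, and \eqref{lev} makes $m\ell_i(K\kappa)$ a large multiple of $\sqrt{m\log n}$.

It remains to bound $d_2$. Let $X_2$ be the part of $X_\cS$ along the eigenvectors of $B$ with index above $k$. Then
\[
\EE\|X_2X_2^T\|_F^2=K(K+1)\sum_{j>k}b_j^2+K\Big(\sum_{j>k}b_j\Big)^2\le2K^2k\kappa_0^2(1+r/K).
\]
The Schatten $4$-norm of $X_2$ is a $\sqrt{b_{k+1}}$-Lipschitz function of a standard Gaussian matrix, and $b_{k+1}^2\le k\kappa_0^2$. Gaussian concentration \cite[Thm.~5.6]{BLM} gives $\|X_2X_2^T\|_F^2\le48K^2k\kappa_0^2(1+r/K)$ outside probability $e^{-K}$. By Weyl's inequality,
\[
d_2(K\kappa)\le k+\|X_2X_2^T\|_F^2/(K\kappa)^2\le2k\le m/8.
\]
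Thus, with probability at least $1-1/n$ over $X$, every $i\in\cS$ satisfies \eqref{cond}. Theorem~\ref{thm:any} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:worst}(b)}\label{app:worst}

\subsubsection*{Step 1: Reduction to the Gram--Schmidt basis}
This is the Hunt--Stein argument. The group $\mathbb T$ of $L\times L$ upper triangular matrices with positive diagonal is solvable, hence amenable \cite{BM}. So there are probability measures $\nu_N$ on $\mathbb T$ with the following property: if $D\sim\nu_N$ and $g\in\mathbb T$ is fixed, the total variation distance between the laws of $gD$ and $D$ tends to zero as $N\to\infty$.

Keep the dimensions fixed and draw $B=D^TD$, so that $Y=A_\cS ZD$. We can write $A_\cS Z=Q_0g$, where $g\in\mathbb T$ and $Q_0=[q_1,\dots,q_s,0,\dots,0]$. By dominated convergence, the total variation distance between $(\cS,A,Y)$ and $(\cS,A,Q_0D)$ tends to zero. Hence $\inf_B\PP(\hat\cS=\cS)$ is at most the success probability of the best decoder based on $(A,Q)$.

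By Proposition~\ref{prop:flag}(i), that decoder maximizes $\Lambda(Q^TA_\cT A_\cT^TQ)$ over $K$-sets $\cT$. We show that w.h.p.\ this likelihood strictly increases when a suitable active index is exchanged for an inactive one.

\subsubsection*{Step 2: Candidates}
Put $J=J_{m,L}$ and $\theta=\sqrt J/(2K)$, so that $\theta^2\asymp m^2s/K^2=o(s)$. Let $\bar u=\max\{4\theta^2,\sqrt s\}=o(s)$, and
\[
u_0=\min\{\log(n-K),\bar u\},\qquad u_1=\min\{\log K,\bar u\}.
\]
Both tend to infinity. By hypothesis, for some fixed $\varepsilon'>0$ and all large $m$,
\begin{equation}\label{margin}
\sqrt{u_0}+\sqrt{u_1}\ge(1+\varepsilon')\theta.
\end{equation}
Given $\cS$, fix $\lfloor e^{u_0}\rfloor$ inactive and $\lfloor e^{u_1}\rfloor$ active indices, and call them candidates.

With $T$ and $U$ as in Proposition~\ref{prop:flag}(ii), put $z_j=T^{-1}Q^Ta_j$. The singular values of $T$ are those of $A_\cS$, so w.h.p.\ they all equal $(1+o(1))\sqrt K$. For inactive $j$, the vector $\sqrt Kz_j$ is thus a standard Gaussian vector multiplied by an independent matrix with singular values $1+o(1)$. For active $j$, the vector $z_j$ is a column of $U$, so $\sqrt Kz_j$ is a standard Gaussian vector multiplied by a scalar $1+o(1)$, as in Appendix~\ref{app:score}.

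Let $\tau_l(z)=\sum_{p>l}z(p)^2$. By Proposition~\ref{prop:quad}(i), \eqref{fsums} and $\bar u=o(s)$, w.h.p.\ all candidates $z$ satisfy, uniformly,
\begin{equation}\label{regular}
\begin{gathered}
\max_{0\le l\le m}|K\tau_l(z)-(m-l)|=o(m),\qquad K\sum_l|f_l|z(l)^2=O(ms),\\
K\sum_l(m-l)f_lz(l)^2=J/2+o(J).
\end{gathered}
\end{equation}
For an inactive candidate $z$ and an active candidate $z'$, put $\eta_l=\sum_{p>l}z(p)z'(p)$. Given $(T,U)$, this is centered Gaussian with variance $O(m/K^2)$. By a union bound, w.h.p.\ all such pairs satisfy
\begin{equation}\label{cross}
\max_{0\le l\le s}\eta_l^2=O\big(m(\bar u+\log s)/K^2\big)=o(\theta^2/m).
\end{equation}

\subsubsection*{Step 3: The effect of an exchange}
Products of upper triangular matrices are upper triangular, so $\Lambda(TNT^T)=\Lambda(TT^T)+\Lambda(N)$. Exchanging $z'$ for $z$ therefore changes the log-likelihood by
\[
\Lambda(I+zz^T-z'z'^T)=\frac12\sum_{l=1}^mf_l\log\frac{D_{l-1}}{D_l},
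\qquad D_l=(1+\tau_l(z))(1-\tau_l(z'))+\eta_l^2.
\]
Here $D_l$ is the principal minor on the coordinates after $l$.

Set $f_0=0$. Then $f_{l+1}-f_l$ vanishes for $l>s$, and $\sum_{l<m}|f_{l+1}-f_l|\le3m$. Summation by parts and \eqref{cross} show that deleting the terms $\eta_l^2$ changes the sum by $o(\theta^2)$. Next, by \eqref{regular} and $m/K\to0$,
\[
\log\frac{1\pm\tau_{l-1}(z)}{1\pm\tau_l(z)}
=\pm z(l)^2-\int_{\tau_l(z)}^{\tau_{l-1}(z)}\frac{x\,dx}{1\pm x}
=\pm z(l)^2-\frac{m-l+o(m)}{K}\,z(l)^2.
\]
Let $F_0=\diag(f_1,\dots,f_m)$. Using \eqref{regular} again, the change in log-likelihood equals
\begin{equation}\label{swap}
\tfrac12z^TF_0z-\tfrac12z'^TF_0z'-(2+o(1))\theta^2,
\end{equation}
uniformly over pairs of candidates.

\subsubsection*{Step 4: The best inactive candidate}
Given $T$, the variables $z^TF_0z$ are independent Gaussian quadratic forms with matrix $N=T^{-T}F_0T^{-1}$. We have $\|N\|_F=(2+o(1))\theta$ and $\|N\|\sqrt{\bar u}=o(\theta)$.

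To find the trace, let $t_l^T$ be the part of row $l$ of $T$ to the right of the diagonal, and let $T_{>l}$ be the trailing block. Row $l$ of $T^{-1}$ has squared norm
\[
\frac{1+\|T_{>l}^{-T}t_l\|^2}{T_{ll}^2}=\frac1{T_{ll}^2}+\frac{m-l+o(m)}{K^2}
\]
w.h.p., uniformly in $l$. By \eqref{fsums}, the second terms contribute $(J/2+o(J))/K^2$ to $\tr N$. The sum $\sum_lf_l/T_{ll}^2$ has variance $O(J/K^3)=O(\theta^2/K)$ and mean
\[
\sum_l\frac{f_l}{K-m+l+f_l-2}=\sum_l\frac{f_l\,(m-l-f_l+o(m))}{K^2}=\frac{-J/2+o(J)}{K^2}.
\]
Thus $\tr N=o(\theta^2+\theta)$ w.h.p. By Proposition~\ref{prop:quad}(ii), w.h.p.
\begin{equation}\label{best0}
\max_z\tfrac12z^TF_0z=(2+o(1))\theta\sqrt{u_0}+o(\theta^2).
\end{equation}

\subsubsection*{Step 5: The worst active candidate}
Realize $U$ as $(\Xi\Xi^T)^{-1/2}\Xi$, where $\Xi$ is standard Gaussian with columns $\xi_i$. The matrix $Kz_iz_i^T-\xi_i\xi_i^T$ has rank at most two. By Proposition~\ref{prop:wish}, its norm is $o(m)$ w.h.p., uniformly over the active candidates. Its law is invariant under orthogonal conjugation, so each of its two eigenvectors $w$ can be taken uniformly distributed on the sphere. By Proposition~\ref{prop:quad}(i), $|w^TF_0w|\le C\sqrt{Ju_1}/m$ outside probability $O(e^{-2u_1})$.

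Consequently, w.h.p., $Kz_i^TF_0z_i=\xi_i^TF_0\xi_i+o(\sqrt{Ju_1})$ for all active candidates. The $\xi_i$ are independent, so Proposition~\ref{prop:quad}(ii) gives
\begin{equation}\label{best1}
\min_{z'}\tfrac12z'^TF_0z'=-(2+o(1))\theta\sqrt{u_1}.
\end{equation}
By \eqref{swap}, \eqref{best0} and \eqref{best1}, the best exchange changes the log-likelihood by
\[
2\theta\big[(1+o(1))(\sqrt{u_0}+\sqrt{u_1})-(1+o(1))\theta\big].
\]
This is positive by \eqref{margin}. \qed

\section{Proof of Theorem~\ref{thm:spec}}\label{app:spec}

\subsubsection*{Step 1: Two identities}
Let $g(z)=\int\frac{z+y}{z-y}\rho(y)\,dy$. Its boundary values from above and below are $h(x)\mp2\pi\mathrm i\,x\rho(x)$, where
\[
h(x)=\mathrm{p.v.}\!\int\frac{x+y}{x-y}\,\rho(y)\,dy
\]
is continuous. Since $g(\infty)=1$ and $g(0)=-1$, the integral of $g(z)^3/(2\pi\mathrm iz)$ around the support of $\rho$ equals $2$. Collapsing the contour onto the real axis gives $6\int h^2\rho-8\pi^2\int x^2\rho^3=2$. Together with antisymmetry of the kernel, this yields
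\begin{equation}\label{hid}
\int h^2\rho=\cJ(\rho),\qquad \int h\rho=0.
\end{equation}

Let $x_1,\dots,x_m$ be the eigenvalues of $GBG^T/m$. For a polynomial $\varphi$, put
\[
\Omega_\varphi=m^{-2}\tr\big[\varphi(GBG^T/m)\,(GG^T-LI)\big].
\]
Gaussian integration by parts expresses $\EE\tr[\varphi(GBG^T/m)GG^T]$ as the expected divergence of $G\mapsto\varphi(GBG^T/m)G$. Divergence is unchanged by the linear substitution $G\mapsto GB^{1/2}$. Evaluating it in a singular basis gives the Stein--Haff identity
\[
\EE\Omega_\varphi=\frac1{m^2}\,\EE\Big[\sum_{i<j}(x_i+x_j)\frac{\varphi(x_i)-\varphi(x_j)}{x_i-x_j}+2\sum_ix_i\varphi'(x_i)\Big].
\]
The right side tends to $\frac12\iint(x+y)\frac{\varphi(x)-\varphi(y)}{x-y}\rho(x)\rho(y)\,dx\,dy=\int\varphi h\rho$. Also, $\|\nabla\Omega_\varphi\|_F^2$ is at most $m^{-2}$ times a polynomial in $\|G\|^2/m$. The Gaussian Poincar\'e inequality therefore gives
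\begin{equation}\label{stein}
\Omega_\varphi\to\int\varphi h\rho\quad\text{in }L^2.
\end{equation}

\subsubsection*{Step 2: Proof of (a)}
Let $F$ be the traceless part of $\varphi(R/(Km))$, where the polynomial $\varphi$ is close to $h$ in $L^2(\rho)$. Condition on $X$. Since $L/K\to0$, the eigenvalues of $X^TX/K$ are w.h.p.\ within factors $1+o(1)$ of those of $B$. Let $B'$ be the diagonal matrix of these eigenvalues. The singular value decomposition of $X_\cS$ gives
\[
R=K\,GB'G^T,\qquad \Sigma=GG^T+G'G'^T,
\]
where $G$ and $G'$ are independent standard Gaussian matrices with $L$ and $K-L$ columns.

Thus, in probability, $\|F\|=O(1)$ and $\|F\|_F^2/m\to\operatorname{Var}_\rho\varphi$. By \eqref{hid} and \eqref{stein} applied to $B'$, we have $\tr(FGG^T)/m^2\to\int\varphi h\rho$. Given $F$, the term $\tr(FG'G'^T)$ has mean zero and variance $O(Km)$. This is $o(m^4)$, because the hypothesis forces $K\le m^{3/2}$.

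Proposition~\ref{prop:score} therefore applies with $J=m^3(\int\varphi h\rho)^2/\operatorname{Var}_\rho\varphi$. By \eqref{hid}, $J/m^3$ can be made arbitrarily close to $\cJ(\rho)$. The decoder uses $Y$ only through $R$, so its error does not depend on the eigenvectors of $B$.

\subsubsection*{Step 3: The Fisher information}
Let $R_0=GBG^T$ and $\Phi=\EE[GG^T\mid R_0]-LI$. We claim that
\begin{equation}\label{fishlim}
m^{-3}\,\EE\|\Phi\|_F^2\to\cJ(\rho).
\end{equation}
Given $R_0$, the right singular vectors $v_1,\dots,v_m$ of $GB^{1/2}$ have density proportional to $\exp(-\frac m2\sum_jx_jv_j^TB^{-1}v_j)$. This density is invariant under sign changes of the $v_j$. Hence $\Phi$ is diagonal in the eigenbasis of $R_0$, with entries
\[
mx_j\psi_j-L,\qquad \psi_j=\EE[v_j^TB^{-1}v_j\mid R_0].
\]
The logarithm of the normalizing constant is a convex symmetric function of $(x_1,\dots,x_m)$, with partial derivatives $-m\psi_j/2$. Therefore $\psi_j=\psi^{(m)}(x_j)$ for a nonincreasing function $\psi^{(m)}$ with values in $[0,\|B^{-1}\|]$.

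Taking conditional expectations in \eqref{stein} gives, in probability,
\[
\frac1m\sum_j\varphi(x_j)\Big(x_j\psi_j-\frac Lm\Big)\to\int\varphi h\rho.
\]
Every subsequence has a further one along which, almost surely, this holds for all monomials, the $x_j$ stay bounded, and their empirical distribution converges to $\rho$. Fix such an outcome. By Helly's theorem, every subsequence of $\psi^{(m)}$ has a further one converging to a monotone function $\psi$ at its continuity points. Since $\rho$ has no atoms, $\int\varphi(x)(x\psi(x)-\omega)\rho(x)\,dx=\int\varphi h\rho$ for all polynomials $\varphi$. Thus $x\psi(x)-\omega=h(x)$ almost everywhere with respect to $\rho$, and $m^{-3}\|\Phi\|_F^2\to\int h^2\rho$ along that subsequence.

This proves convergence in probability. Uniform integrability follows from $\|\Phi\|\le\EE[\|G\|^2\mid R_0]+L$, and \eqref{fishlim} follows.

\subsubsection*{Step 4: Proof of (b)}
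Draw the eigenvectors of $B$ uniformly at random. Fix $\eta\in(0,1)$, and condition on the event $\|\Sigma/K-I\|<\eta$, whose probability tends to one. Under the conditional law, $\cS$ is still uniform and $I(\cS;A)=o(1)$. As in \eqref{chain}, $I(\cS;A,Y)\le I(\Sigma;R)+o(1)$.

The event defines a convex set of matrices $\Sigma$. On it, the Wishart potential $\frac12\tr\Sigma-\frac{K-m-1}2\log\det\Sigma$ has Hessian at least $(K-m-1)/(2K^2(1+\eta)^2)$ in the Frobenius metric. The score of $R$ is the conditional expectation of the score of the underlying Gaussian sample. So $\nabla_\Sigma\log p(R|\Sigma)=\frac12\Sigma^{-1/2}\Phi\Sigma^{-1/2}$, with $\Phi$ evaluated at $R_0=\Sigma^{-1/2}R\Sigma^{-1/2}$. Proposition~\ref{prop:info}(ii) and \eqref{fishlim} give
\[
I(\Sigma;R)\le(1+o(1))\Big(\frac{1+\eta}{1-\eta}\Big)^2\,\frac{m^3\cJ(\rho)}{4K}.
\]
For fixed $\delta\in(0,1)$ and any set $\hat\cS$, at most $(en/(\delta K))^{\delta K}$ supports satisfy $|\cS\triangle\hat\cS|\le\delta K$. Since $n/K\to\infty$, Proposition~\ref{prop:info}(i) gives
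\[
\limsup\PP\big(|\hat\cS\triangle\cS|\le\delta K\big)\le\Big(\frac{1+\eta}{1-\eta}\Big)^2\,\frac{1-\varepsilon/4}{1-\delta}.
\]
This is less than one for small $\eta$ and $\delta$. \qed

\section{Proof of Proposition~\ref{prop:sbl}}\label{app:sbl}

Couple all values of $\beta$ by writing $R/L=\beta yy^T+R'$, where $y$ is a rescaling of the first snapshot. Almost surely, any $m$ of the vectors $a_1,\dots,a_n,y$ are linearly independent. Fix such an outcome. In the next paragraph, constants may depend on it.

Replace $\gamma$ by $\beta\gamma$, and put $N=A\diag(\gamma)A^T+(\sigma_0^2/\beta)I$. Up to an additive constant, the objective is
\[
\log\det N+y^TN^{-1}y+\beta^{-1}\tr(N^{-1}R'),
\]
and its minimum is bounded above as $\beta\to\infty$. Let $g$ be $\sigma_0^2/\beta$ plus the $m$th largest entry of $\gamma$. Then $N\succeq cgI$. Let $w$ be a unit vector orthogonal to the $m-1$ columns with the largest weights. Then $y^TN^{-1}y\ge(w^Ty)^2/(w^TNw)\ge c/g$. Hence the minimizers stay bounded, with $g$ bounded away from zero. Every limit point thus minimizes $\log\det N+y^TN^{-1}y$ over the positive definite matrices $N=A\diag(\gamma)A^T$, $\gamma\ge0$.

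Such a minimizer has exactly $m$ nonzero entries; compare \cite{WR04}. Indeed, suppose it had $m+1$. The corresponding matrices $a_ia_i^T$ are linearly independent, so some nonzero combination $\Delta$ of them satisfies $\Delta N^{-1}y=0$. The second derivative along $\Delta$ is then $-\|N^{-1/2}\Delta N^{-1/2}\|_F^2<0$, a contradiction.

On a given $m$-set $\cT$, the minimum is $m+\log p_\cT(y)^2$, where $p_\cT(y)=\det(A_\cT)\prod_i(A_\cT^{-1}y)_i$. If $i\in\cT'\setminus\cT$, then $p_{\cT'}(a_i)=0\ne p_\cT(a_i)$. The polynomials $p_\cT^2$ are therefore distinct, and almost surely a unique set $\cT^*=\cT^*(A,y)$ attains the minimum. It follows that $\cT_\beta=\cT^*$ for all large $\beta$.

A fixed $m$-set lies in $\cS$ with probability at most $(K/n)^m\le2^{-m}$. By \eqref{small} with one snapshot, $I(\cS;A,y)\le2m^2/K$. Proposition~\ref{prop:info}(i) now gives $\PP(\cT^*\subseteq\cS)\le(2m^2/K+\log2)/(m\log2)$. \qed

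\end{document}
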